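\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\Q{\mathbb{Q}}
\def\Sp{\mathrm{Sp}}
\def\ord{\mathrm{ord}}

\begin{document}

\title[The bending of compact isotropic curves]{The bending of compact isotropic curves\\ in the complex quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musso and Nicolodi proved that a compact isotropic curve in the quadric $\Q_3$ with constant bending factors through a $W$-curve. We extend this theorem in two directions. First, we prove sharp gap theorems. For instance, an isotropic immersion whose bending has degree less than $12$ factors through a $W$-curve, and we characterize the immersions attaining $12$. Second, we show that a nonconstant bending belongs to only finitely many compact curves of each degree, and that it determines the curve under explicit generic conditions. Similar results hold for the quartic differential and for the projective structure.
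\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $S$ be a Riemann surface and $\Q_3\subset\CP^4$ a smooth quadric. A nonconstant holomorphic map $f:S\to\Q_3$ is an \textit{isotropic curve} if its tangent lines lie in $\Q_3$. Lines being excluded, the Klein correspondence identifies these curves with the Legendre curves $f^\sharp:S\to\CP^3$. Musso and Nicolodi \cite{MN} attached to $f$ a projective structure, a quartic differential $\delta$ and, when $\delta\neq0$, a quadratic differential $\gamma$ and a meromorphic function $\kappa=\gamma^2/\delta$, the \textit{bending}. They proved that the pair $(\delta,\gamma)$ determines $f$, that $f$ is locally deformable of order four, and that a compact curve with constant bending factors through a $W$-curve. Here we ask what remains of the last theorem when the bending is not constant. How small can its degree be, and does it still determine the curve?

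\vskip0.1cm
Compact isotropic curves govern superminimal surfaces in $S^4$ and minimal surfaces in $\mathbb R^3$ with planar ends \cite{Br1982,Br1988}. The immersed rational curves of degree at most $7$ were classified by Bryant \cite{Br2019}. For rational curves with two ramification points, see \cite{LWY}. For the degree of the signature of a generic plane curve, see \cite{KRV}. Our tools are the classical description of a curve by a linear differential equation \cite{Wi,OT} and the absence of logarithms in its solutions. The latter condition is familiar from the Gaudin model \cite{Fr}. In that setting, Mukhin, Tarasov and Varchenko \cite{MTV} proved a $\mathfrak{gl}_N$ analogue of the genus zero case of our Theorem \ref{thm:rigid}(2).

\vskip0.1cm
\noindent\textit{Description of results}. Section \ref{s:pre} fixes the terminology and recovers the invariants of \cite{MN} from a fourth order equation. Section \ref{s:local} studies them at a ramification point.

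Section \ref{s:gap} contains the gap theorem, Theorem \ref{thm:gap}. Suppose that a compact curve with $\delta\ne0$ does not factor through a $W$-curve. The result of \cite{MN} says that $\deg\kappa>0$. We prove that $\deg\kappa\ge12$ if $f$ or $f^\sharp$ is an immersion, and we characterize equality. If the ramification is simple, then $\deg\kappa\ge20$, and $\deg\kappa$ grows at least linearly with the degree and the genus. For arbitrary ramification, the first derived invariant of $\kappa$ has degree at least $12$, and $\deg\kappa\ge4$ apart from one possible exceptional configuration. All four constants are attained.

Section \ref{s:equiv} shows that on a compact surface a single invariant can replace the pair $(\delta,\gamma)$. Theorem \ref{thm:finite} needs no hypothesis on the ramification. It says that finitely many curves of each degree have a given nonconstant bending, and that finitely many curves have a given projective structure. Theorem \ref{thm:bending} gives conditions under which the bending determines the curve. Theorem \ref{thm:rigid} does the same for $\delta$ and for the projective structure. In particular, the curves given by general data in Bryant's formula are globally rigid to order four, although they are locally deformable of that order.

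We have not decided whether the exceptional configuration occurs, nor whether every generically injective compact curve is determined by its nonconstant bending (Remarks \ref{r:two} and \ref{r:open}).

\section{Preliminaries}\label{s:pre}

\subsection{Ramification}

From now on $S$ is compact and connected, of genus $g$. We view $\Q_3$ as the space of Lagrangian planes of $(\C^4,\omega)$. Two curves on $S$ are \textit{congruent} if they differ by an element of $\Sp(2,\C)$. We have $f=[F\wedge F']$, where $F$ is a local lift of the \textit{Legendre associate} $f^\sharp$ and $\omega(F,F')=0$.

The following facts are proved in \cite[\S\S3--4]{Br2019}. Both $f^\sharp$ and $f$ are linearly full. At each point there are integers $a,b\ge1$ such that their vanishing sequences are, respectively,
\begin{equation}\label{seq}
(0,\,a,\,a+b,\,2a+b),\qquad (0,\,b,\,a+b,\,2a+b,\,2a+2b).
\end{equation}
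Put $r_1=\sum(a-1)$ and $r_2=\sum(b-1)$. The degrees $d$ of $f$ and $d^\sharp$ of $f^\sharp$ satisfy
\begin{equation}\label{plucker}
d+4g-4=r_1+r_2,\qquad 2d^\sharp+6g-6=2r_1+r_2 .
\end{equation}
By \eqref{seq}, we also have $2(a+b)\le d$ at every point.

\begin{defn}
We call $(a,b)$ the \textit{type} of the point. The point is \textit{balanced} if $a=b$, and is a \textit{ramification point} if $(a,b)\ne(1,1)$. A ramification point is \textit{simple} if $a+b=3$. The curve is \textit{simply ramified} if all its ramification points are simple. It is \textit{flag-immersed} if $\min(a,b)=1$ everywhere, that is, if $f$ and $f^\sharp$ have no common branch point.
\end{defn}

Isotropic immersions, curves with immersed Legendre associate, and simply ramified curves are all flag-immersed.

\subsection{The canonical equation}

In a coordinate $z$, let $y=\omega(F',F'')^{-1/2}F$. Differentiating $\omega(y,y')=0$ and $\omega(y',y'')=1$ shows that the fourth order equation satisfied by $y$ is self-adjoint. We write it as
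\begin{equation}\label{ode}
y''''-10(Vy')'+(9V^2-3V''+Z)\,y=0 .
\end{equation}
Conversely, a basis of solutions of such an equation defines a Legendre curve, unique up to congruence. For $Z=0$, \eqref{ode} is the symmetric cube of $\psi''=V\psi$. Under a change of coordinate, $y$ transforms as $dz^{-3/2}$, $V$ as a projective connection, and $Z$ as a quartic differential \cite{Wi,OT}. We call $V$ the \textit{projective structure} of $f$ and put $\delta=Z\,dz^4$. The zeros of $\delta$ are the \textit{heptactic points}.

The curve is of \textit{general type} if $\delta\ne0$. In this case we set
\begin{equation}\label{gamma}
\gamma=\Big(4V+\frac12\Big(\frac{Z'}{Z}\Big)'-\frac1{16}\Big(\frac{Z'}{Z}\Big)^2\Big)dz^2,\qquad \kappa=\frac{\gamma^2}{\delta}.
\end{equation}
If $ds^4=\delta$, then $\gamma=(4V+2\{s,z\})dz^2$, where $\{s,z\}$ is the Schwarzian derivative. So $\gamma$ is independent of the coordinate. The pair $(\delta,\gamma)$ determines $(V,Z)$, and hence $f$ up to congruence. If $\kappa\not\equiv0$, we define the \textit{derived bending} by
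$$
\kappa_1=\frac{(d\kappa)^4}{\kappa^2\,\delta}=16\Big(\frac{d\sqrt\kappa}{ds}\Big)^4 .
$$

These $\delta$, $\gamma$, $\kappa$ agree with those of \cite{MN}, where $\gamma$ is written $\mathfrak d(\delta)$. Indeed, if $\delta=ds^4$ and $\mathfrak d(\delta)=k\,ds^2$, the canonical frame of \cite[\S4.7]{MN} satisfies
$$
A_1'=A_2,\quad A_2'=\tfrac34kA_1+A_4,\quad A_4'=kA_2-A_3,\quad A_3'=A_1-\tfrac34kA_4 .
$$
Elimination gives \eqref{ode} for $y=A_1$, with $4V=k$ and $Z=1$.

\subsection{$W$-curves and deformations}\label{ss:known}

For coprime $a\neq b$, the \textit{isotropic $W$-curve} of type $(a,b)$ is the curve whose Legendre associate is $[1:z^a:z^{a+b}:z^{2a+b}]$. A curve is \textit{dominated} by it if it is congruent to its composition with a holomorphic map $S\to\CP^1$. We use two results of Musso and Nicolodi.

\vskip0.1cm
\noindent$\bullet$ A compact curve of general type with constant bending is dominated by an isotropic $W$-curve \cite[\S5.2]{MN}.

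\vskip0.1cm
\noindent$\bullet$ Away from their ramification and heptactic points, two curves $f,\hat f$ of general type are fourth order conformal deformations of each other if and only if $\hat\gamma-\gamma=2\{\hat s,s\}ds^2$ \cite[\S4.7]{MN}. By \eqref{gamma}, this means that $\hat V=V$.

\vskip0.1cm
\noindent For compact curves, we say that $\hat f$ is a fourth order deformation of $f$ if it is one outside a finite set.

\section{The invariants at a ramification point}\label{s:local}

Let $z$ be a coordinate centered at a point $p$ of type $(a,b)$. Put $m=2a+b$, $n=b$ and $\theta=z\,d/dz$. In the coordinate $\log z$, the operator in \eqref{ode} becomes
\begin{equation}\label{L}
L=\theta^4-10\,\theta\circ W\circ\theta+9W^2-3\theta^2(W)+Y,\qquad W=z^2V+\tfrac14,\quad Y=z^4Z .
\end{equation}
The Wronskian of a nonvanishing lift $F$ is $\pm\omega(F',F'')^2$. By \eqref{seq}, $\omega(F',F'')$ therefore vanishes to order $m-3$. So the solutions of $L$ are the components of $z^{-m/2}F$, multiplied by a unit. In particular, $L$ has a solution $z^\mu(1+O(z))$, free of logarithms, for each \textit{exponent} $\mu\in\{\pm m/2,\pm n/2\}$.

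By Fuchs' theorem, $W$ and $Y$ are holomorphic at $0$. With $w=W(0)$ and $c=Y(0)$, the indicial polynomial is $\mu^4-10w\mu^2+9w^2+c$. Hence
\begin{equation}\label{wc}
4w=\frac{m^2+n^2}{10}=\frac{a^2+(a+b)^2}{5},\qquad
c=\frac{(b-a)(a+2b)(3a+b)(3a+2b)}{100}.
\end{equation}
Thus $4V$ has a double pole with coefficient $x:=4w-1>0$ at each ramification point. At the other points, $V$ and $Z$ are holomorphic. At a ramification point with $\min(a,b)=1$, \eqref{wc} gives
\begin{equation}\label{cx}
c=-\frac{x(9x+8)}{16}\quad\text{if } b=1,\qquad c=\frac{x(4x+3)}{4}\quad\text{if } a=1 .
\end{equation}
In both cases $x$ is strictly increasing in $\max(a,b)$. So each of the numbers $c$ and $c/x^2$ determines the type of such a point.

For a curve of general type, put $e=e(p)=4+\ord_p\,\delta\ge0$. Then
\begin{equation}\label{sum}
\sum_{p\in S}(e(p)-4)=8g-8 .
\end{equation}
A balanced ramification point with $e=4a$ is called \textit{resonant}.

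\begin{lemma}\label{l:order}
Let $f$ be of general type and let $p\in S$.
\begin{enumerate}
\item If $p$ is unbalanced, then $e=0$ and $\kappa(p)=16w^2/c\ne0,\infty$.
\item If $p$ is balanced and $e\ne4a$, then $e>0$. Moreover, $\kappa$ has a pole of order $e$ and $\kappa_1$ has a pole of order $3e$.
\item If $p$ is unramified and $e=4$, then $\kappa$ and $\kappa_1$ are holomorphic at $p$.
\item If $p$ is resonant and is a pole of $\kappa$, its order is an even number $2l<e$, and $\kappa_1$ has a pole of order $4l+4a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{wc}, $c=0$ if and only if $a=b$, and then $4w=a^2$. Formula \eqref{gamma}, in the coordinate $\log z$, gives
$$
\gamma=\Big(4w-\frac{e^2}{16}+O(z)\Big)\frac{dz^2}{z^2}.
$$
This proves the claims about $\kappa$ in (1), (2) and (4). At a pole of $\kappa$ of order $i$, the function $\kappa_1$ has a pole of order $4(i+1)-2i+(e-4)=2i+e$. In case (3), $\gamma/\sqrt\delta$ is a holomorphic square root of $\kappa$ and $s$ is a coordinate at $p$.
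\end{proof}

\begin{lemma}\label{l:compare}
Let $L\ne\hat L$ be two operators of the form \eqref{L}, with coefficients holomorphic at $0$. Assume that both have logarithm-free solutions for all the exponents of the same unbalanced type $(a,b)$. If $\hat W=W$, let $j=\ord_0(\hat Y-Y)$. If $\hat Y=Y$, let $j=\ord_0(\hat W-W)$. In both cases
$$
j\notin\{0,\,a,\,b,\,a+b,\,2a+b\}.
$$
In particular, $j\ge2$ if $\min(a,b)=1$, $j\ge4$ for type $(2,1)$, and $j\ge5$ for type $(1,2)$.
\end{lemma}

\begin{proof}
By \eqref{wc}, $j>0$. Write $\hat W-W=\alpha z^j+\cdots$ and $\hat Y-Y=\beta z^j+\cdots$, so that exactly one of $\alpha,\beta$ is nonzero. Suppose that $j=\mu'-\mu$ for two exponents $\mu,\mu'$. Take solutions $\hat y=z^\mu(1+\cdots)$ of $\hat L$ and $y=z^{-\mu'}(1+\cdots)$ of $L$. As $L$ is self-adjoint,
$$
y\,(\hat L-L)\hat y=\hat y\,Ly-y\,L\hat y
$$
is the image under $\theta$ of a Laurent series. So its constant term vanishes:
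$$
\alpha\,q+\beta=0,\qquad q=18w-10\mu\mu'-3j^2 .
$$
For $j=a,\ a+b,\ b,\ 2a+b$ we may take $(2\mu,2\mu')=(n,m)$, $(-n,m)$, $(-n,n)$, $(-m,m)$, respectively. The corresponding values of $q$ are
$$
-\frac{(3m+n)(m+3n)}{10},\quad -\frac{(3m-n)(m-3n)}{10},\quad \frac{9m^2-n^2}{20},\quad \frac{9n^2-m^2}{20}.
$$
None is zero, because $m>n>0$ and $m\ne3n$. This is a contradiction.
\end{proof}

Let $j(p)$ be the least positive integer not in $\{a,b,a+b,2a+b\}$.

\begin{lemma}\label{l:mult}
At an unbalanced point $p$, the function $\kappa-\kappa(p)$ vanishes to order at least $j(p)$, and $\kappa_1$ vanishes to order at least $4j(p)$. In a suitable coordinate, $Y\equiv c$ and $W=w+O(z^{j(p)})$.
\end{lemma}

\begin{proof}
The form $\delta^{1/4}$ has a simple pole, so we can choose $z$ with $\delta=c\,dz^4/z^4$. Then $Y\equiv c$ and $\kappa=16W^2/c$. Now apply Lemma \ref{l:compare} to $L$ and to the operator with $\hat W\equiv w$ and $\hat Y\equiv c$, whose solutions are the powers $z^\mu$.
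\end{proof}

We write $U$ for the set of unbalanced points and $H$ for the set of heptactic points. Their cardinalities are $u$ and $h$, without multiplicities.

\begin{lemma}\label{l:count}
Let $f$ be flag-immersed and of general type. Then $U$ is the set of ramification points, $H$ is the set of poles of $\kappa$, and
$$
\sum_{p\in H}(e(p)-4)=8g-8+4u,\qquad \deg\kappa=4(2g-2+u+h).
$$
If $\kappa$ is not constant, then $h\ge1$, $u\ge3$ and $\deg\kappa_1=3\deg\kappa$.
\end{lemma}

\begin{proof}
Every balanced point is unramified, so it has $a=1$ and $e\ge4$. All claims except $u\ge3$ now follow from Lemma \ref{l:order} and \eqref{sum}. If $g=0$ and $h\geq1$, then $4u-8>0$. If $g\ge1$, then \eqref{plucker} gives $d\le\sum_U(a+b-2)\le u(d/2-2)$, which forces $u\ge3$.
\end{proof}

\section{Isotropic curves with bending of low degree}\label{s:gap}

\subsection{The gap theorem}

\begin{thmx}\label{thm:gap}
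Let $f:S\to\Q_3$ be a compact isotropic curve of general type, of genus $g$ and degree $d$, which is not dominated by an isotropic $W$-curve.
\begin{enumerate}
\item We have $\deg\kappa_1\ge12$. Moreover, $\deg\kappa\ge4$, except possibly when the only pole of $\kappa$ is a double pole at a resonant point.
\item If $f$ is flag-immersed, in particular if $f$ or $f^\sharp$ is an immersion, then $\deg\kappa\ge12$. Equality holds if and only if $g=0$ and $f$ has exactly three ramification points, all of the same type. This type then determines $f$ up to congruence and reparametrization.
\item If $f$ is simply ramified, then $\deg\kappa\ge\max\big\{20,\ \tfrac{16}{3}(d+4g-4)\big\}$.
\end{enumerate}
The constants $12$ and $4$ in \textup{(1)}, $12$ in \textup{(2)} and $20$ in \textup{(3)} are attained.
\end{thmx}

\begin{proof}
By \S\ref{ss:known}, $\kappa$ is not constant.

\vskip0.1cm
\noindent{\bf Part (1)}. Let $N$ be the set of balanced points with $e\ne4a$. Outside $N$, the number $e$ is a multiple of $4$. By \eqref{sum}, so is $\sum_Ne$. We now use Lemma \ref{l:order}.

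If no pole of $\kappa$ is resonant, then $\deg\kappa=\sum_Ne\ge4$ and $\deg\kappa_1\ge3\sum_Ne\ge12$. If some pole is resonant, $\kappa_1$ has there a pole of order $4l+4a\ge12$. In this case $\deg\kappa$ is $\sum_Ne$ plus the even orders of the resonant poles. So $\deg\kappa<4$ forces a single double pole.

\vskip0.1cm
\noindent{\bf Part (2)}. If $g\ge1$, Lemma \ref{l:count} gives $\deg\kappa\ge16$. Assume then that $S=\CP^1$. The expression $X=4V dz^2$, computed in affine coordinates, is a nonzero global quadratic differential, holomorphic outside $U$.

At a point of $U$, take the coordinate of Lemma \ref{l:mult}. This changes $4Vdz^2$ by a holomorphic Schwarzian term. Since $j(p)\ge2$, we get $X=x(1+O(z^2))\,dz^2/z^2$. Hence the function $\phi=X^2/\delta$ satisfies
\begin{equation}\label{phi}
\phi=x^2/c+O(z^2)\quad\text{at each point of } U .
\end{equation}
It follows that the cubic differential $X\,d\phi/\phi$ has at most simple poles on $U\cup H$. Elsewhere $\phi$ has no poles and vanishes only where $X$ does, so $X\,d\phi/\phi$ is holomorphic.

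Suppose that $\deg\kappa\le12$, that is, $u+h\le5$. A nonzero cubic differential on $\CP^1$ has at least six poles, so $\phi$ is constant. By \eqref{phi} and \eqref{cx}, all points of $U$ have the same type. Moreover, $H$ is the set of zeros of $X$.

We claim that $h\ne1$. Otherwise, put the heptactic point at $\infty$. Then $X$ is a constant multiple of $dz^2/Q^2$, where $Q=\prod(z-z_i)$ has degree $u\in\{3,4\}$. As $x$ is the same at all the $z_i$, the numbers $Q'(z_i)$ agree up to sign. By the residue theorem, $\sum_i z_i^k/Q'(z_i)=0$ for $0\le k\le u-2$. The case $k=0$ shows that $u=4$ and that each sign occurs twice. After relabelling, the cases $k=1,2$ read
$$
z_1+z_2=z_3+z_4,\qquad z_1^2+z_2^2=z_3^2+z_4^2 .
$$
This is impossible for distinct points. Therefore $h=2$, $u=3$ and $\deg\kappa=12$.

Conversely, let $U$ consist of three points of the same type, which we place at the cube roots of unity. Then $X=9xz\,(z^3-1)^{-2}dz^2$, since the three leading coefficients determine $X$. By \eqref{phi}, the quartic differential $\delta-(c/x^2)X^2$ has at most six poles, so it vanishes. Hence $H=\{0,\infty\}$ and $\deg\kappa=12$, and the type determines both $V$ and $Z$.

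\vskip0.1cm
\noindent{\bf Part (3)}. Here $u=d+4g-4$, and $r_2$ is the number of points of type $(1,2)$. We count the zeros of $\kappa_1$. Lemmas \ref{l:mult} and \ref{l:count} give
$$
3\deg\kappa=\deg\kappa_1\ge16u+4r_2 .
$$
This proves the linear bound, and shows that $\deg\kappa>20$ if $u\ge4$. If $u=3$, then $g=0$ and $\deg\kappa\ge16$. By (2), the three points are not all of the same type. So $r_2\ge1$ and $\deg\kappa>16$. Since $\deg\kappa$ is a multiple of $4$, it is at least $20$.

Sharpness is shown by the three examples below.
\end{proof}

\subsection{Extremal curves}

We write $[P,R]=PR'-RP'$. A curve $[F_1:\dots:F_4]$ is a Legendre curve, for a suitable symplectic form, if $[F_1,F_2]$ is a nonzero constant multiple of $[F_3,F_4]$.

\begin{ex}\label{ex:4}
Let $\xi=z^2-1$, $V=2\xi^{-1}+8\xi^{-2}$ and $Z=-400\,\xi^{-3}$. Equation \eqref{ode} becomes $y''''-10(Vy')'-640\,\xi^{-3}y=0$. Substitution shows that it has the four independent rational solutions
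\begin{gather*}
z^3+z,\qquad z\,(11\xi^{-2}+16\xi^{-3}),\\
256\xi^{-3}+304\xi^{-2}+56\xi^{-1}-7,\qquad 1072+1072\xi+134\xi^2-7\xi^3 .
\end{gather*}
They define a rational isotropic curve, ramified only at $\pm1$ and $\infty$, with type $(3,3)$ at each of these points. By \eqref{gamma},
$$
\delta=-\frac{400\,dz^4}{(z^2-1)^3},\qquad \kappa=-\frac{(35z^2+108)^2}{6400\,(z^2-1)} .
$$
Thus $\deg\kappa=4$ and, by Lemma \ref{l:order}, $\deg\kappa_1=12$. This curve has no heptactic points, so their absence does not characterize the $W$-curves.
\end{ex}

\begin{ex}\label{ex:12}
Let
$$
F=\big((z^3-1)^3,\ \ z^9+5z^6+5z^3+1,\ \ 7z^7+7z^4+4z,\ \ 4z^8+7z^5+7z^2\big).
$$
Then $7[F_1,F_2]+6[F_3,F_4]=0$, so $[F]$ is a Legendre curve of degree $9$. At $z=1$ we have $F'=\frac92F$ and $F''=21F$. By symmetry, $a\ge3$ at all three cube roots of unity. By \eqref{plucker}, these points have type $(3,1)$ and there is no other ramification. We obtain an isotropic immersion of degree $10$ with $\deg\kappa=12$.
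\end{ex}

\begin{ex}\label{ex:20}
Let $F=(1,\ z^5-5z^3,\ z^2,\ z^3+3z)$, so that $[F_1,F_2]=5[F_3,F_4]$. The point $\infty$ has type $(2,1)$, and $F''=\pm F'$ at $z=\pm1$. By \eqref{plucker}, the points $\pm1$ have type $(1,2)$ and there is no other ramification. The isotropic curve is simply ramified, of degree $7$, with $u=3$ and $h\le4$. Lemma \ref{l:count} gives $0<\deg\kappa\le20$, so $\deg\kappa=20$.
\end{ex}

\begin{remark}\label{r:two}
We know of no curve with $\deg\kappa=2$. Such a curve would need a resonant pole and, by Lemma \ref{l:mult}, could have no simple ramification point. Our method does not exclude it, because Lemma \ref{l:mult} imposes no condition at points with $a,b\ge2$.
\end{remark}

\section{The equivalence problem for compact curves}\label{s:equiv}

\subsection{Finiteness}

Curves with a given constant bending come in continuous families, obtained by varying the map $S\to\CP^1$. The next theorem shows that no other bending behaves in this way.

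\begin{thmx}\label{thm:finite}
Let $S$ be a compact Riemann surface.
\begin{enumerate}
\item For each nonconstant meromorphic function $\kappa$ on $S$ and each $d$, there are only finitely many congruence classes of isotropic curves $S\to\Q_3$ of degree at most $d$ with bending $\kappa$.
\item Only finitely many congruence classes of isotropic curves $S\to\Q_3$ have a given projective structure. In particular, a compact curve of general type has only finitely many compact fourth order deformations, up to congruence.
\end{enumerate}
\end{thmx}

In genus zero, (2) also follows from the finiteness of the linear series with prescribed ramification \cite{EH}.

\begin{proof}
In both cases the degrees are bounded, and the poles of $\delta$ lie in a fixed finite set $\Sigma$. Indeed, in case (1) only finitely many types can occur, since $2(a+b)\le d$. By Lemma \ref{l:order}, at a pole of $\delta$ the function $\kappa$ takes one of finitely many values, $\infty$ included. In case (2), $V$ determines the ramification points and, by \eqref{wc}, bounds their types. In both cases \eqref{plucker} bounds $d^\sharp$, so we may assume that $d^\sharp$ is fixed.

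Let $T$ be the set of quartic differentials of the curves in question. It lies in the finite-dimensional space $\mathcal H=H^0(S,K_S^4(4\Sigma))$. The invariants $V$, $\delta$, $\kappa$ are rational in the jets of $f^\sharp$. So these curves form a constructible subset of the variety of maps $S\to\CP^3$ of degree $d^\sharp$, and $T$ is constructible by Chevalley's theorem.

We show that $T$ is bounded. Take a sequence $f_i$ of such curves. The linear series of the $f_i^\sharp$ are points of the projective variety $G^3_{d^\sharp}(S)$ \cite[Ch.~IV]{ACGH}, so a subsequence converges. The limit may have base points, but it is spanned by four independent sections. Hence there is a disk on which suitable bases of the series converge uniformly to a basis with nowhere zero Wronskian.

The coefficients of the monic fourth order equations of these bases then converge. As $Z$ is a differential polynomial in those coefficients, the $\delta_i$ converge uniformly on a smaller disk. The supremum over that disk is a norm on $\mathcal H$. Thus every sequence in $T$ has a bounded subsequence, and $T$ is bounded.

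A bounded constructible subset of a complex vector space is finite. Finally, $(\delta,\kappa)$ determines $\gamma$ up to sign, and each of the pairs $(\delta,\gamma)$ and $(\delta,V)$ determines the curve.
\end{proof}

\subsection{Curves with the same bending}

\begin{thmx}\label{thm:bending}
Let $f,\hat f:S\to\Q_3$ be compact isotropic curves of general type with the same nonconstant bending. They are congruent in each of the following cases.
\begin{enumerate}
\item $f$ is simply ramified, $\deg f>2g-2$ and $\deg\hat f\le\deg f$.
\item $f$ is flag-immersed and has more heptactic points than $\hat f$ has ramification points.
\end{enumerate}
\end{thmx}

No assumption is made on the ramification types of $\hat f$. The proof rests on the following lemma, in which hats denote the data of $\hat f$.

\begin{lemma}\label{l:nu}
Let $f$ be flag-immersed, and let $\hat f$ have the same nonconstant bending. Then $\hat u\ge u$. If $\hat f$ is not congruent to $f$, then at most $\ell:=|\hat U\setminus U|$ points of $H$ are unramified for $\hat f$.
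\end{lemma}

\begin{proof}
The set $H$ is the set of poles of $\kappa$, and $e$ is the order of the pole. By Lemma \ref{l:order} applied to $\hat f$, the set $\hat U$ is disjoint from $H$, and
$$
\hat e\ge e\ \text{ on } H,\qquad \hat e=0\ \text{ on }\hat U,\qquad \hat e\ge4\ \text{ elsewhere}.
$$
Then \eqref{sum} and Lemma \ref{l:count} give
$$
8g-8\ge\sum_H(e-4)-4\hat u=8g-8+4u-4\hat u,
$$
so $\hat u\ge u$.

Let $\nu=\hat\gamma/\gamma$. Since the bendings agree, $\nu^2=\hat\delta/\delta$, and $\nu$ has order $(\hat e-e)/2$ at each point. Its only poles are therefore double poles at the points of $\hat U\setminus U$. If the curves are not congruent, then $\nu\not\equiv1$, and $\nu-1$ has at most $2\ell$ zeros.

It remains to show that $\nu-1$ vanishes at least twice at any $p\in H$ which is unramified for $\hat f$. At such a point $\hat e=e$, and $V$, $\hat V$ are holomorphic. Write $Z=Z_0z^k(1+\zeta z+\cdots)$, with $k=e-4\ge1$, and similarly for $\hat Z$. By \eqref{gamma},
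$$
\gamma=-\frac{k(k+8)}{16z^2}\Big(1+\frac{2\zeta}{k+8}\,z+O(z^2)\Big)dz^2 .
$$
Hence $\nu=1+\frac{2}{k+8}(\hat\zeta-\zeta)z+O(z^2)$. Comparing with $\nu^2=\hat Z/Z$ gives $\frac4{k+8}(\hat\zeta-\zeta)=\hat\zeta-\zeta$. So $\hat\zeta=\zeta$ and $\nu=1+O(z^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bending}]
Suppose that the curves are not congruent. By Lemma \ref{l:nu}, $h$ is at most $\ell$ plus the number of points of $H$ at which $\hat f$ is ramified. As $\hat U\cap H=\emptyset$, this is at most the number of ramification points of $\hat f$. This settles case (2).

In case (1), \eqref{plucker} and Lemma \ref{l:nu} give
$$
u=d+4g-4\ \ge\ \hat d+4g-4=\hat r_1+\hat r_2\ \ge\ \hat u\ \ge\ u .
$$
So $\hat r_1+\hat r_2=\hat u$, which means that $\hat f$ is simply ramified too. In particular, $\hat f$ is unramified on $H$, and Lemma \ref{l:nu} yields $h\le\ell$.

We now count the zeros of the derived bending $\kappa_1$ of $f$. It vanishes to order at least $16$ at each point of $U$. At a point $p\in\hat U\setminus U$, both $\kappa$ and $\delta$ are finite and nonzero. By Lemma \ref{l:mult} applied to $\hat f$, the function $\kappa-\kappa(p)$ vanishes there to order at least $4$. So $\kappa_1$ vanishes at $p$ to order at least $12$. By Lemma \ref{l:count},
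$$
12(2g-2+u+h)=\deg\kappa_1\ge16u+12\ell\ge16u+12h .
$$
Thus $d+4g-4=u\le6g-6$, contrary to $d>2g-2$.
\end{proof}

\begin{cor}
Two flag-immersed curves $S\to\Q_3$, for instance two isotropic immersions, with the same nonconstant bending are congruent if the quartic differential of one of them has only simple zeros.
\end{cor}

\begin{proof}
Lemma \ref{l:nu}, applied both ways, gives $\hat u=u$. Since $u\ge3$, we have $h=8g-8+4u>\hat u$, and Theorem \ref{thm:bending}(2) applies.
\end{proof}

\subsection{The quartic differential and conformal rigidity}

\begin{thmx}\label{thm:rigid}
Let $f,\hat f:S\to\Q_3$ be compact isotropic curves, with $f$ of general type. They are congruent in each of the following cases.
\begin{enumerate}
\item Both are flag-immersed, $\hat\delta=\delta$, and $f$ has more than $2g-2$ simple ramification points. The last condition is automatic if $g=0$ or if $f$ is simply ramified.
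\item They have the same projective structure, and $f$ is simply ramified with $r_2>8g-8$. In other words, such an $f$ is globally rigid to order four.
\end{enumerate}
\end{thmx}

\begin{proof}
(1) The ramification points of both curves are the poles of $\delta$. By \eqref{cx}, their types agree. Consider the quadratic differential
$$
(\hat V-V)\,dz^2=(\hat W-W)\,dz^2/z^2 .
$$
By Lemma \ref{l:compare}, it is holomorphic on $S$ and vanishes at least twice at each simple ramification point. So it has more than $4g-4$ zeros, and $\hat V=V$. If $f$ is simply ramified, the number of these points is $d+4g-4>2g-2$.

(2) By \eqref{wc}, the number $4w$ equals $1$, $2$ and $13/5$ for the types $(1,1)$, $(1,2)$ and $(2,1)$, and is larger for all other types. So $\hat f$ has the same type as $f$ at every point. By Lemma \ref{l:compare}, the differential $\hat\delta-\delta=(\hat Y-Y)dz^4/z^4$ is holomorphic on $S$ and vanishes at the $r_2$ points of type $(1,2)$. Since $r_2>8g-8$, it is zero.
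\end{proof}

\subsection{Examples}

We first check that the hypotheses on $f$ hold for general data in Bryant's formula \cite{Br1982}.

\begin{prop}
Every compact Riemann surface carries simply ramified isotropic curves with nonconstant bending, $d>2g-2$ and $r_2>8g-8$.
\end{prop}

\begin{proof}
Choose a meromorphic function $\varphi$ on $S$ whose poles and critical points are simple. Let $E$ be a reduced divisor of degree at least $2g+3$ avoiding these points, and let $\psi\in H^0(S,\mathcal O(E))$ be general. With $'=d/d\varphi$, put
$$
F=(1,\ 2\psi-\varphi\psi',\ \varphi,\ \psi').
$$
Then $[F_1,F_2]=-[F_3,F_4]$, so $[F]$ is a Legendre curve.

The span of the components does not change if we add a constant to $\varphi$, or a quadratic polynomial in $\varphi$ to $\psi$. Use these changes at a given point, and let $i$ and $k$ be the resulting orders of $\varphi$ and $\psi$. If $k\neq0,2i$, the components have orders $0,k,i,k-i$. At a critical point of $\varphi$, a pole of $\varphi$, or a point of $E$, we have $(i,k)=(2,1)$, $(-1,1)$ or $(1,-1)$, respectively. These points are thus unramified. At any other point $i=1$ and $k=3+\ord\,\psi'''$, so the type is $(1,\,1+\ord\,\psi''')$.

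By Riemann--Roch, the functions $\psi'''$ have no common zero among these other points. By Bertini's theorem, a general $\psi'''$ has only simple zeros there. So the curve is simply ramified and $r_1=0$. Since $d^\sharp\ge2\deg E$, \eqref{plucker} gives
$$
u=r_2=2d^\sharp+6g-6>8g-8,\qquad d=2d^\sharp+2g-2>2g-2 .
$$
As $u\ge6$, the curve is of general type, and $\deg\kappa>0$ by Lemma \ref{l:count}.
\end{proof}

\begin{ex}
The number of deformations in Theorem \ref{thm:finite}(2) is unbounded. The $W$-curve of type $(a,b)$ has $W\equiv w$, so its projective structure depends only on $a^2+(a+b)^2$. An integer can be a sum of two coprime squares in arbitrarily many ways. For instance, since $1^2+8^2=4^2+7^2$, the $W$-curves of types $(1,7)$ and $(4,3)$ are noncongruent fourth order deformations of each other.
\end{ex}

\begin{ex}\label{ex:fibre}
Some hypothesis on the ramification is needed in Theorem \ref{thm:bending}. Take the curves of Examples \ref{ex:12} and \ref{ex:20}, with bendings $\kappa_{\rm I}$ and $\kappa_{\rm II}$. Let $S$ be the normalization of a component of $\{\kappa_{\rm I}(z_1)=\kappa_{\rm II}(z_2)\}\subset\CP^1\times\CP^1$. The pull-backs of the two curves to $S$ have the same nonconstant bending. They are not congruent, since their images have different degrees.
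\end{ex}

\begin{remark}\label{r:open}
The curves of Example \ref{ex:fibre} are not both generically injective. We do not know whether two generically injective compact curves with the same nonconstant bending must be congruent. Nor do we know whether the condition $\deg f>2g-2$ in Theorem \ref{thm:bending}(1) is necessary.
\end{remark}

\end{document}
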